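# Elementary couplings and tensor-product generating functions at arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract**: Bégin, Cummins and Mathieu construct tensor-product generating functions from a model, its elementary couplings and their relations. We determine the size of this construction at arbitrary rank and improve on it. The Littlewood-Richardson model for $su(N)$ has $\exp\Theta(N^4)$ elementary couplings, of maximal degree $\exp\Theta(N^2)$. For every classical algebra of rank $r$, the ring of invariants of three flags is a smaller model, with $\exp\Theta(r^3)$ elementary couplings of maximal degree $\exp\Theta(r)$. Every model needs degree $\exp\Omega(r)$ and $\exp\Omega(r^2)$ elementary couplings. Finally, we give an explicit denominator for the generating function of each classical algebra. It allows the function to be constructed in $\exp O(r^2\log r)$ operations, without elementary couplings or Gröbner bases.

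## 1. Introduction

### 1.1. Orientation

In [1], the tensor products of a Lie algebra are described by linear Diophantine inequalities. The elementary solutions are listed, a Gröbner basis of their relations is found, and the generating function is read off. This program is completed there for $su(2)$, $su(3)$, $su(4)$ and $sp(4)$. The numbers of elementary couplings for $su(2),\dots,su(7)$ are also recorded:
$$3,\quad 8,\quad 18,\quad 45,\quad 138,\quad 526. \tag{1.1}$$

We address three questions raised by this program. How does (1.1) grow? Is the Diophantine model an economical one? Can the generating function be reached at a lower cost?

### 1.2. Tensor-product generating functions and their models

Let $\mathfrak g$ be one of the simple algebras $su(r+1)$, $so(2r+1)$, $sp(2r)$, $so(2r)$. For a triple $\sigma=(\lambda,\mu,\nu)$ of dominant integral weights, let $\mathcal N_\sigma$ be the multiplicity of the scalar representation in $\lambda\otimes\mu\otimes\nu$. The *degree* $|\sigma|$ is the sum of the $3r$ Dynkin labels. With one variable for each label, the generating function is
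$$G=\sum_\sigma \mathcal N_\sigma X^\sigma . \tag{1.2}$$
Conjugating $\nu$ gives the version with coefficients $\mathcal N_{\lambda\mu}{}^{\nu}$.

Following [1], a *model* is a commutative graded $\mathbb Q$-algebra $A=\bigoplus A_\sigma$ with $\dim A_\sigma=\mathcal N_\sigma$. Its *elementary couplings* are the members of a minimal homogeneous generating set. We denote their number by $e(A)$ and their largest degree by $\beta(A)$. Neither changes when scalars are extended to $\mathbb C$.

Two models will be compared. The *LR model* $A^{LR}$ of $su(N)$ is spanned by the Littlewood-Richardson (LR) tableaux, or equivalently by the Berenstein-Zelevinsky (BZ) triangles [2]. It is the model used in [1]. The *invariant model* $R$ is the ring of invariants of three flags, defined in section 3.1.

All asymptotic statements refer to large rank, with absolute positive constants. For instance, $f=\exp\Theta(r^3)$ means $cr^3\le\log f\le Cr^3$. We prove the following.

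**Result 1.** For $su(N)$,
$$e(A^{LR})=\exp\Theta(N^4),\qquad \beta(A^{LR})=\exp\Theta(N^2).$$

**Result 2.** For every classical algebra,
$$e(R)=\exp\Theta(r^3),\qquad \beta(R)=\exp\Theta(r).$$

**Result 3.** For every model $A$ of a classical algebra,
$$e(A)\ge\exp\Omega(r^2),\qquad \beta(A)\ge\exp\Omega(r).$$

**Result 4.** Let $n$ be the dimension of the defining representation. There is an explicit set $\Sigma$ of at most $8(2n)^{3n}$ triples, each of degree at most $36n^25^{3n}$, such that
$$G=\frac{P(X)}{\prod_{\sigma\in\Sigma}(1-X^\sigma)^{4r^2+1}}, \tag{1.3}$$
where $P$ is a polynomial of smaller degree than the denominator. The expression (1.3) can be computed in $\exp O(r^2\log r)$ arithmetic operations.

### 1.3. Overview of the paper

Section 2 treats the LR model. We cut a large BZ triangle into $su(3)$ triangles and arrange them in a chain along which a label is doubled $\Theta(N^2)$ times.

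Section 3 gives the upper bounds for the invariant model, together with Result 4. The main point is that the relevant cones of weights have extreme rays defined by sparse linear systems.

Section 4 gives the lower bound on $e(R)$, using three flags with an exponentially large cyclic stabilizer. Arbitrary models are considered in section 5.

### 1.4. What is new?

Polyhedral descriptions of tensor products are now known for all simple algebras [3]. Their arithmetic has been studied in fixed rank, most recently for $G_2$ [4]. For growing rank, the closest results known to us are these.

For $su(N)$, $R$ is the semi-invariant ring of a quiver [5]. The general bound of Derksen and Makam [6] then gives $\beta(R)\le\exp O(N\log N)$. Result 2 removes the logarithm, shows that the remaining order is exact, and covers all four classical series. The exponential lower bounds in [6] concern other quivers.

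In the opposite direction, the vertices of Gelfand-Tsetlin polytopes have unbounded denominators [7], and extreme rays of the LR cone with generators of quadratic size are exhibited in [8]. We know of no earlier determination of the growth of $e(A^{LR})$, $\beta(A^{LR})$ or $e(R)$, and of no superexponential bound valid for all models.

Several ingredients are borrowed.

- The upper bound in Result 1 is a standard determinant estimate. Glued $su(3)$ triangles were studied by Manon and Zhou [9].
- Section 3 follows the strategy of [6,10], which passes from extreme rays to the null cone and then to generators. The Jordan-Hölder argument used there is related to [11], and the reduction to isotropic subspaces is a familiar one (cf. [12]).
- Stabilizers of closed orbits have been used to obtain lower bounds in [13,14].
- Inductive constructions of extreme rays appear in [15,16], and [16] contains sequences with geometrically growing weights. Section 5.1 is a simple construction of this kind in which the rank is controlled.

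Signed cone decompositions [17] offer another way of avoiding elementary couplings. We claim no advantage in running time over them. The new content of Result 4 is its explicit denominator.

## 2. The LR model ($su(N)$)

### 2.1. BZ triangles on a grid

Consider the nonnegative integer points $(a,b,c)$ with $a+b+c=N$. Join two points when they differ by one of
$$u_1=(0,1,-1),\qquad u_2=(-1,0,1),\qquad u_3=(1,-1,0).$$
The entries of a BZ triangle are nonnegative integers $m$ placed on the edges that do not lie in the boundary [2,18]. The six edges at an interior point $v$ carry one hexagon of the triangle. The hexagon conditions say that
$$m(v,v+u_j)-m(v-u_j,v)=t(v) \tag{2.1}$$
is independent of $j$. Each Dynkin label is the sum of the two entries at a boundary point other than a corner.

The elementary couplings are the nonzero triangles that are not sums of two nonzero triangles.

No entry exceeds the degree. Indeed, the entries in one direction are the LR numbers $n_{ij}$, which satisfy $\sum_j n_{ij}=\sum_{j\ge i}\mu_j$. The other two directions follow by rotation.

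Restriction to a smaller grid at a corner is additive. It is also onto: prolong each grid line with a constant entry, and put $0$ on the remaining edges. Every elementary coupling of $su(N')$, $N'\le N$, is therefore the restriction of one of $su(N)$. So it suffices to bound the number and the entries of the elementary couplings from below when $9$ divides $N$.

### 2.2. The upper bound

There are $D=3N(N-1)/2$ unknowns and fewer than $N^2$ equations, each with four coefficients $\pm1$. By Cramer's rule and Hadamard's inequality, each extreme ray of the cone of solutions has an integer generator with entries at most $2^{N^2}$.

By Carathéodory's theorem, an elementary coupling is a nonnegative combination of at most $D$ such generators. If some coefficient is at least $1$, the coupling equals that generator. In all cases its entries are at most $D2^{N^2}$. Hence
$$\beta(A^{LR})\le 6ND\,2^{N^2},\qquad e(A^{LR})\le (D2^{N^2}+1)^D. \tag{2.2}$$

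### 2.3. Example: the $su(3)$ case

For $N=3$ the grid has one interior point. It also has six boundary points other than corners, which we call *ports*. The nine entries lie on six spokes and on three edges cutting off the corners.

The eight elementary couplings are six *chords* and two *tripods*. A chord has entry $1$ along a straight segment joining ports on two different sides. Its ends are equidistant from the corner common to these sides. A tripod has entry $1$ on three alternate spokes. Each port is an end of one tripod and of two chords, one going to each of the other sides.

We need two facts.

**(a)** *A triangle whose labels vanish on two sides is zero.* The three corner entries and four of the spokes vanish. Two of these spokes are opposite, so $t=0$ and the last two spokes vanish too.

**(b)** *Suppose that a triangle is supported on the tripod and the two chords ending at a port $p$. If its label at $p$ vanishes, it is zero.* Only the spoke opposite to $p$ and the two other legs of the tripod remain. By (2.1), the entry on each of these legs is minus the entry on that spoke, so all three vanish.

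### 2.4. From $su(3)$ triangles to $su(N)$ triangles

Let $N=9k$ with $k\ge2$. Call *walls* the grid lines on which a coordinate is divisible by $3$. They cut the grid into triangular *cells* of side $3$. Every grid point is a corner, a port or the centre of a cell.

A BZ triangle restricts to an $su(3)$ triangle inside each cell. At a port shared by two cells, the equality of (2.1) for the two directions transverse to the wall says precisely that both cells give the same label to this port.

Conversely, *every family of $su(3)$ triangles with matching labels extends to a BZ triangle.* To see this, note that the matching defines $t$ at every interior port. Set $t=0$ at the interior corners of cells. Along each interior wall, (2.1) then fixes the entries up to an additive constant. A large constant makes them nonnegative.

### 2.5. A chain of hexagonal tiles

A *tile* is the hexagon formed by the six cells around a point $3(a,b,c)$ with
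$$a+b+c=3k,\qquad a\equiv b\equiv c\not\equiv0 \pmod 3 .$$
Distinct tiles do not overlap. Two tiles share a side when their indices $(a,b,c)$ differ by a permutation of $\pm(2,-1,-1)$.

For $0\le i<k$, the tiles with $a\in\{3i+1,3i+2\}$, ordered by $b$, form a row of $2(k-i)-1$ tiles in which consecutive ones share a side. For $i<k-1$, the second tile from either end of row $i$ shares a side with the corresponding end tile of row $i+1$.

Run through row $0$ up to its last tile but one, step to row $1$, run back in the same way, and continue to the single tile of the last row. This gives a chain of $k^2-k+1=2s+1$ tiles, where
$$s=k(k-1)/2 .$$
The first and the last tile each have a side on the boundary of the grid. Each tile of the chain thus has an *entrance* side and a different *exit* side.

Consider a tile with centre $O$, and a label $y$ at a port $p$ of its entrance side. The tile can be filled in two ways.

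*Doubling.* Put $y$ copies of the tripod at $p$ in the entrance cell.

*Branching.* Choose $0\le z\le y$. Put $z$ copies of one chord at $p$, and $y-z$ copies of the other, in the entrance cell.

In both cases two bundles of strands, possibly empty, leave the entrance cell through its two sides containing $O$. One is at distance $1$ from $O$ and the other at distance $2$. Continue them around $O$ in opposite directions by chords, which preserve these distances. In the exit cell, lead them by chords to the exit side.

The bundles arrive at distance $2$ from one end of the exit side and at distance $1$ from the other end. They therefore arrive at the same port. Its label is $2y$ after doubling and $y$ after branching. Its position does not depend on $y$ or $z$.

### 2.6. Counting the elementary couplings

Start with the label $1$ at a boundary port $p_1$ on the entrance side of the first tile. Double in the first $s+1$ tiles and branch in the last $s$. Leave all other cells empty, and fill the walls as in section 2.4.

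We obtain $(2^{s+1}+1)^s$ BZ triangles, any two of which differ inside some cell of the chain. They all use the same entrance ports $p_1,p_2,\dots$, and they satisfy the following conditions in the $i$-th tile:

1. the labels vanish on the four outer sides other than the entrance and the exit;
2. the entrance cell is supported on the tripod and the two chords at $p_i$.

These conditions only require certain entries to vanish. They are therefore inherited by summands.

Suppose that a triangle satisfies them and has label $0$ at $p_1$. By (b), its first entrance cell is zero. By (a), applied successively in both directions around $O$ and finally in the exit cell, all cells of the first tile are zero. The label at $p_2$ then vanishes. By induction, all cells of the chain are zero.

Now decompose one of our triangles into elementary couplings. Exactly one of them has label $1$ at $p_1$, and the others vanish inside all cells of the chain. That one coupling agrees with the original triangle inside these cells. Different triangles thus give different elementary couplings, each with a boundary label $2^{s+1}$:
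$$e(A^{LR})\ge 2^{s^2},\qquad \beta(A^{LR})\ge 2^{s}. \tag{2.3}$$
Since $s\sim N^2/162$, the bounds (2.2) and (2.3) prove Result 1.

By Krull's height theorem, an algebra of dimension $d$ presented on $e$ generators needs at least $e-d$ relations. Any complete set of forbidden couplings for the LR model therefore has $\exp\Omega(N^4)$ members as well.

## 3. The invariant model and the generating function

### 3.1. Defining the model

Let $\mathbf G$ be the simply connected complex group of $\mathfrak g$, with Borel subgroup $B$ and maximal unipotent subgroup $U\subset B$. The algebra $S=\mathbb C[\mathbf G/U]$ contains each irreducible representation once. Set
$$R=(S\otimes S\otimes S)^{\mathbf G}\cong (S\otimes S)^U. \tag{3.1}$$
The space $R_\sigma$ consists of the regular functions on $\mathbf G^3$ that are invariant under diagonal left multiplication and satisfy
$$f(g_1b_1,g_2b_2,g_3b_3)=\lambda(b_1)\mu(b_2)\nu(b_3)\,f(g_1,g_2,g_3),\qquad b_j\in B .$$
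It has dimension $\mathcal N_\sigma$. The algebra is defined over $\mathbb Q$, so it is a model. Its Krull dimension satisfies $d\le 2\dim \mathbf G/U\le4r^2$.

We say that $\sigma$ is *seen at* $g\in\mathbf G^3$ if $f(g)\ne0$ for some $f\in R_\sigma$.

### 3.2. From invariants to inequalities

Let $V$ be the defining representation, of dimension $n$. Take a weight basis $e_1,\dots,e_n$, with weights $\epsilon_1,\dots,\epsilon_n$, whose initial segments span $B$-stable subspaces. For $so$ and $sp$ we have $\epsilon_{n+1-i}=-\epsilon_i$. For $so(2r)$ there are two such orderings, which differ by the exchange of $e_r$ and $e_{r+1}$.

After choosing an ordering for each $j=1,2,3$, we can write the $j$-th weight of any given triple as $\sum_i x_{ji}\epsilon_i$, with rational $x_{ji}$ satisfying
$$y_{ji}:=x_{ji}-x_{j,i+1}\ge0, \tag{3.2}$$
$$\sum_i x_{ji}=0,\qquad\text{and, for } so \text{ and } sp,\quad x_{ji}+x_{j,n+1-i}=0 . \tag{3.3}$$
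Denote this triple by $\sigma(x)$. It is linear in $x$, and it is dominant and integral when $x$ is an integer solution of (3.2) and (3.3).

Fix $g$, and let $F_{ji}$ be the span of $g_je_1,\dots,g_je_i$. For a subspace $W\subset V$, put
$$\theta_x(W)=\sum_{j}\sum_{i<n}y_{ji}\Big(\dim (W\cap F_{ji})-\frac in\dim W\Big)=\sum_{(j,i)\in J(W)}x_{ji}. \tag{3.4}$$
Here $J(W)$ is the set of pairs for which $W\cap F_{ji}\neq W\cap F_{j,i-1}$, and the second expression follows by summation by parts. The set $J(W)$ increases with $W$.

For any subspace $F$ we have
$$\dim(W\cap W'\cap F)+\dim((W+W')\cap F)\ge\dim (W\cap F)+\dim (W'\cap F), \tag{3.5}$$
and therefore
$$\theta_x(W\cap W')+\theta_x(W+W')\ge\theta_x(W)+\theta_x(W'). \tag{3.6}$$

Let $K_g$ be the set of real $x$ satisfying (3.2), (3.3) and $\theta_x(W)\le0$ for all $W$. It is a pointed polyhedral cone, since there are finitely many sets $J(W)$.

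**(A)** *If $\sigma(x)$ is seen at $g$, then $x\in K_g$.*

Multiples of $\sigma(x)$ are also seen at $g$, so we may take $x$ integral. The values $f(g)$, for $f\in R_{\sigma(x)}$, are values of invariant linear forms on the vector
$$v=\bigotimes_{j,i}(g_je_1\wedge\dots\wedge g_je_i)^{\otimes y_{ji}} .$$
Assume that $\theta_x(W)>0$. It suffices to find a one-parameter subgroup driving $v$ to $0$, since all these values then vanish.

For $su(n)$, let $t$ act by $t^{\,n-\dim W}$ on $W$ and by $t^{-\dim W}$ on a complement. The lowest power of $t$ in $t\cdot v$ is $n\theta_x(W)>0$.

For $so$ and $sp$, we have $F_{ji}^\perp=F_{j,n-i}$. Hence $(j,i)\in J(W^\perp)$ exactly when $(j,n+1-i)\notin J(W)$, and (3.3) gives $\theta_x(W^\perp)=\theta_x(W)$. The subspace $W_0=W\cap W^\perp$ is isotropic and $W_0^\perp=W+W^\perp$. By (3.6),
$$2\theta_x(W_0)\ge2\theta_x(W)>0 .$$
Let $t$ act by $t$ on $W_0$, by $t^{-1}$ on a dual isotropic subspace, and trivially on the orthogonal complement of their sum. The lowest power of $t$ in $t\cdot v$ is $\theta_x(W_0)+\theta_x(W_0^\perp)>0$. After replacing $t$ by $t^2$, this subgroup lifts to $\mathbf G$. This proves (A).

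### 3.3. From inequalities to invariants

We use the following theorem, which combines King's criterion [19] with the main theorem of Derksen and Makam [20].

*Let $A_1,\dots,A_m$ be complex $w\times w$ matrices, $w\ge2$, such that $\dim\sum_lA_lE\ge\dim E$ for every subspace $E$. Then for every $k\ge w-1$ there are $k\times k$ matrices $T_l$ with $\det\sum_lA_l\otimes T_l\ne0$.*

For an integral $x$, define
$$u=-\sum_jx_{jn},\qquad w(x)=nu=\sum_{j,i}i\,y_{ji}.$$

**(B)** *If $x\in K_g$ is integral and nonzero, then $w(x)\sigma(x)$ is seen at $g$.*

List the subspaces $F_{ji}$ as $F_1,F_2,\dots$, repeating each one $y_{ji}$ times. The spaces $\bigoplus_l F_l$ and $V^{\oplus u}$ both have dimension $w=w(x)$. Let $A_{lp}$ be the map between them that includes $F_l$ into the $p$-th copy of $V$ and kills the other summands.

Given $E\subset\bigoplus F_l$, let $W\subset V$ be the sum of its projections. Then $\sum A_{lp}E=W^{\oplus u}$. Since $\theta_x(W)\le0$,
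$$\dim E\le\sum_l\dim(W\cap F_l)\le u\dim W .$$
The theorem gives $w\times w$ matrices $T_{lp}$ with $\det\sum A_{lp}\otimes T_{lp}\ne0$.

Write the $A_{lp}$ in the bases $g_je_1,\dots,g_je_i$, keep the $T_{lp}$ fixed, and let $g$ vary. The determinant is invariant under diagonal left multiplication. A change of basis in $F_l$ multiplies it by the $w$-th power of the determinant of that change. It therefore lies in $R_{w\sigma(x)}$, which proves (B).

### 3.4. The extreme rays

A *block system* is a linear system in the $3n$ unknowns $x_{ji}$ consisting of:

1. the equations (3.3);
2. some of the equations $x_{ji}=x_{j,i+1}$;
3. the equations $\sum_{(j,i)\in \Pi}x_{ji}=0$, where $\Pi$ runs over the blocks of a partition of the $3n$ indices into at most $n$ blocks.

**(C)** *Each extreme ray of $K_g$ spans the solution space of a block system.*

Let $x$ span an extreme ray, and call $W$ *tight* if $\theta_x(W)=0$. The subspaces $0$ and $V$ are tight. By (3.6), sums and intersections of tight subspaces are tight. Moreover, for tight $W$ and $W'$, equality holds in (3.5) for every $F_{ji}$ with $y_{ji}>0$.

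Choose a maximal chain $0=W_0\subsetneq\dots\subsetneq W_m=V$ of tight subspaces. Form the block system with blocks $J(W_k)\setminus J(W_{k-1})$ and with all the equations $x_{ji}=x_{j,i+1}$ that $x$ satisfies. Then $x$ is a solution. Let $x'$ be any other solution.

We have $\theta_{x'}(W_k)=0$ for all $k$. Since $y'_{ji}=0$ whenever $y_{ji}=0$, relation (3.6) is an equality for $\theta_{x'}$ on tight subspaces. For tight $W$ this gives
$$\theta_{x'}(W\cap W_k)-\theta_{x'}(W\cap W_{k-1})=\theta_{x'}\big((W\cap W_k)+W_{k-1}\big).$$
By maximality of the chain, the subspace on the right is $W_{k-1}$ or $W_k$, so the right side is zero. Summing over $k$ gives $\theta_{x'}(W)=0$.

Thus $x'$ satisfies with equality every defining inequality of $K_g$ that is an equality at $x$. It follows that $x\pm\eta x'\in K_g$ for small $\eta$. By extremality, $x'$ is proportional to $x$. This proves (C).

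In a block system, each unknown occurs in at most five equations, with coefficient $\pm1$. (For $so(2r+1)$ we write the middle equation of (3.3) as $x_{j,r+1}=0$.) Suppose that the solution space is a line. Cramer's rule and Hadamard's inequality, applied to the columns, show that its primitive integer generator satisfies
$$|x_{ji}|\le5^{3n/2}. \tag{3.7}$$

**Definition of $\Sigma$.** Take each block system whose solution space is a line spanned by a primitive integer vector $x$ satisfying (3.2). Include the triple $w(x)\sigma(x)$ in $\Sigma$. For $so(2r)$, do this for all eight choices of orderings.

There are at most $2^{3n}n^{3n}$ block systems. By (3.7), $w(x)\le3n5^{3n/2}$, and each Dynkin label of $\sigma(x)$ is at most $4\cdot5^{3n/2}$. Hence
$$\#\Sigma\le8(2n)^{3n},\qquad |\sigma|\le\delta:=36n^25^{3n}\quad(\sigma\in\Sigma). \tag{3.8}$$
Together, (A), (B) and (C) show that *every nonzero triple seen at $g$ is a positive combination of members of $\Sigma$ that are seen at $g$.*

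### 3.5. The elementary couplings

Every point of $\operatorname{Spec}S$ has the form $g\cdot\sum_i t_iv_{\omega_i}$, where the $v_{\omega_i}$ are highest-weight vectors of the fundamental representations and $t_i\in\mathbb C$. A point of $\operatorname{Spec}S^{\otimes3}$ is thus described by $g\in\mathbf G^3$ and $t\in\mathbb C^{3r}$. An element $f\in R_\sigma$ takes the value $t^\sigma f(g)$ there.

Suppose this value is nonzero for some $\sigma\neq0$. By section 3.4, some $\sigma'\in\Sigma$ is seen at $g$ and has nonzero labels only where $\sigma$ does. Some element of $R_{\sigma'}$ is then nonzero at the same point. Since $\operatorname{Spec}S^{\otimes3}\to\operatorname{Spec}R$ is onto, the spaces $R_{\sigma'}$, $\sigma'\in\Sigma$, have no common zero in $\operatorname{Spec}R$ other than the origin.

Choose $4r^2+1\ge d+1$ generic elements in each of these spaces, taking zeros if the space is zero. They have the same common zeros as the whole space, because each successive one lowers the dimension of the set of extra zeros. Call all these elements $f_1,\dots,f_s$, and let $\Delta$ be the sum of their degrees. The quotient $R/(f_1,\dots,f_s)$ is finite-dimensional.

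We now use three known facts.

- The algebra $S$, and hence $S^{\otimes3}$, has rational singularities [21].
- Rational singularities pass to the invariants of a reductive group [22].
- A positively graded normal $\mathbb C$-algebra of dimension $d\ge1$ with rational singularities is Cohen-Macaulay, and its local cohomology $H^d_{\mathfrak m}$ at the origin vanishes in degrees $\ge0$ [23].

Let $\mathcal K$ be the Koszul complex of $f_1,\dots,f_s$. Its homology has finite length, and its terms have local cohomology only in cohomological degree $d$. The two spectral sequences of its tensor product with the Čech complex therefore give
$$H_i(\mathcal K)\cong H_{i+d}\big(H^d_{\mathfrak m}(\mathcal K)\big). \tag{3.9}$$
The term $\mathcal K_{i+d}$ is a sum of copies of $R$, each shifted by the sum of the degrees of $i+d$ distinct $f$'s. Consequently $H_0(\mathcal K)=R/(f_1,\dots,f_s)$ vanishes in degrees $\ge d\delta$, and every $H_i(\mathcal K)$ vanishes in degrees $\ge\Delta$.

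An element of degree greater than $d\delta$ thus lies in $(f_1,\dots,f_s)$ and is a sum of products of elements of positive degree. So
$$\beta(R)\le d\delta=\exp O(r). \tag{3.10}$$
Weyl's dimension formula gives $\mathcal N_\sigma\le\dim\lambda\le(1+|\sigma|)^{r^2}$. Summing over $|\sigma|\le d\delta$, we find
$$e(R)\le(1+d\delta)^{r^2+3r}=\exp O(r^3). \tag{3.11}$$

### 3.6. The generating function

The multigraded Euler characteristic of $\mathcal K$ is
$$P=G\prod_{\sigma\in\Sigma}(1-X^\sigma)^{4r^2+1}. \tag{3.12}$$
By section 3.5, this is a polynomial of degree less than $\Delta$, the degree of the product. This proves (1.3).

To compute $P$, enumerate the block systems to obtain $\Sigma$. Then evaluate (3.12) one factor at a time, discarding the terms of degree $\ge\Delta$. Since $\Delta=\exp O(r\log r)$, at most $\Delta^{3r}=\exp O(r^2\log r)$ monomials are involved.

By Steinberg's formula, each required coefficient of $G$ is a signed sum of $\exp O(r\log r)$ values of the Kostant partition function. These values are tabulated by expanding $\prod_{\alpha>0}(1-z^\alpha)^{-1}$ in an $r$-dimensional box of side $r^{O(1)}\Delta$. The total cost is $\exp O(r^2\log r)$ operations, which completes the proof of Result 4.

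## 4. The invariant model: the lower bound

### 4.1. Reduction to the $su(N)$ case

Deleting the last simple root $\alpha_r$ of $\mathfrak g$ leaves $su(r)$. Regard $R$ as the algebra $(S\otimes S)^U$ of highest-weight vectors, graded by the couplings $\lambda\otimes\mu\supset\nu$. On the grades that occur, the function
$$\phi=\lambda_r+\mu_r+(\text{coefficient of }\alpha_r\text{ in }\lambda+\mu-\nu)$$
is additive and nonnegative.

A vector with $\phi=0$ lies in the tensor product of the two $su(r)$ modules generated by the highest-weight vectors of $\lambda$ and $\mu$. The raising operator of $\alpha_r$ kills this product. The part $\phi=0$ of $R$ is therefore the invariant model of $su(r)$.

It follows that the part $\phi=0$ of any model $A$ of $\mathfrak g$ is a model of $su(r)$. It is generated by those elementary couplings of $A$ that it contains, and dropping the $r$-th labels does not increase degrees.

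It is thus enough to prove the lower bounds in Results 2 and 3 for $su(N)$. The same argument carries a lower bound from $su(N)$ to $su(N+1)$.

### 4.2. From point configurations to elementary couplings

Let $\mathbf G=SL_N$. Take $N$ distinct points $(a_k,b_k,c_k)$ in the real plane $a+b+c=0$. Let $\xi_1>\dots>\xi_p$ be the values taken by $a$, and set
$$I_i=\{k:a_k\ge\xi_i\},\qquad v_a=\bigoplus_{i<p}\sqrt{\xi_i-\xi_{i+1}}\ \bigwedge_{k\in I_i}e_k\ \in\ \operatorname{Spec}S\subset\bigoplus_{i=1}^{N-1}\Lambda^i\mathbb C^N .$$
Define $v_b$ and $v_c$ in the same way, and put $v=(v_a,v_b,v_c)$.

*The orbit of $v$ is closed.* Let $E_{lk}$ be the matrix unit sending $e_k$ to $e_l$. For the standard Hermitian form, $\langle E_{lk}v,v\rangle=0$ when $l\ne k$, and
$$\langle E_{kk}v,v\rangle=(a_k-\min a)+(b_k-\min b)+(c_k-\min c)$$
is independent of $k$. So $\langle Zv,v\rangle=0$ for all traceless $Z$. By the Kempf-Ness theorem [24], this implies that the orbit is closed.

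*The stabilizer $H$ of $v$ is diagonal.* If $h\in H$ and $h_{lk}\ne0$, then $a_l\ge a_k$, $b_l\ge b_k$ and $c_l\ge c_k$. This forces $l=k$. Thus $H$ consists of the matrices $\operatorname{diag}(t_k)$ such that
$$\prod_{k\in L}t_k=1\quad\text{for every level set }L\text{ of }a,\ b\text{ or }c. \tag{4.1}$$

Let $Y$ be the closure of $\mathbf Gv_a\times\mathbf Gv_b\times\mathbf Gv_c$. It is smooth at $v$, and $\mathbb C[Y]^{\mathbf G}$ is a quotient of $R$. Let $M=T_vY/T_v(\mathbf Gv)$.

At a smooth point with closed orbit, Luna's slice theorem [25] identifies the completed local ring of $Y/\!/\mathbf G$ with that of $M/\!/H$ at the origin. Comparing embedding dimensions gives
$$e(R)\ \ge\ \text{the minimal number of generators of }\mathbb C[M]^H. \tag{4.2}$$

For $l\neq k$, the vector $E_{lk}v_a$ is nonzero exactly when $a_l<a_k$. The matrix $E_{lk}$ thus contributes to $T_vY$ one direction for each coordinate in which point $l$ is smaller than point $k$. It contributes a single direction to $T_v(\mathbf Gv)$. Hence *each ordered pair $(l,k)$ in which $l$ is smaller in two coordinates gives its own summand of $M$, with character $t_l/t_k$.*

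### 4.3. A configuration with a large cyclic stabilizer

Let $h=\lfloor N/12\rfloor$ and $m=N-6h-4$. Take the following $N$ points:

- the origin;
- the set $Z$ of the three cyclic permutations of $(2^h,-2^h,0)$;
- for $s=\pm1,\pm2,\pm4,\dots,\pm2^{h-1}$, the set $T_s$ of the three cyclic permutations of $(s,s,-2s)$;
- the *outer* points $(2^h+j,\,2^h+j,\,-2^{h+1}-2j)$, for $1\le j\le m$.

Each outer point is alone in its level sets, so it has $t=1$. For each coordinate, the other level sets are as follows.

| value | points in the level set |
|---|---|
| $0$ | the origin and one point of $Z$ |
| $\pm2^h$ | one point of $Z$ and one of $T_{\mp2^{h-1}}$ |
| $s=\pm2,\dots,\pm2^{h-1}$ | two points of $T_s$ and one of $T_{-s/2}$ |
| $\pm1$ | two points of $T_{\pm1}$ |

Let $t=\tau$ at the origin. By (4.1), the first three rows give successively
$$t=\tau^{-1}\ \text{ on } Z,\qquad t=\tau^{(-2)^i}\ \text{ on }T_{\pm2^{h-1-i}}\quad(0\le i<h).$$
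The last row gives $\tau^{2^h}=1$, and there are no other conditions. So $H$ is cyclic of order $2^h$.

For each $0\le i\le h/4$, choose a point with $t=\tau^{4^i}$. It is smaller than every outer point in both $a$ and $b$. Among eigen-coordinates of $H$ on $M$, we thus find
$$D=m(\lfloor h/4\rfloor+1)=\Theta(N^2)$$
that transform by $\tau^{-q}$, with *charges* $q=4^i\le2^{h/2}$.

A monomial in these coordinates with total charge exactly $2^h$ is invariant and has no nonconstant proper invariant divisor. It is therefore a minimal generator of $\mathbb C[M]^H$.

Reserve one coordinate of charge $1$. Give the others arbitrary integer exponents between $0$ and $2^{h/2}/D$. Their total charge is less than $2^h$, and the reserved coordinate makes up the difference. By (4.2),
$$e(R)\ge\big(2^{h/2}/D\big)^{D-1}=\exp\Omega(N^3). \tag{4.3}$$

This proves Result 2, apart from the lower bound on $\beta(R)$, which is a special case of section 5.1.

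## 5. Arbitrary models

### 5.1. The degree of the elementary couplings

Call a nonzero triple *indecomposable* if it has nonzero multiplicity and is not a sum of two nonzero triples of nonzero multiplicity. Every model has an elementary coupling in each indecomposable grade.

Represent an $su(N)$ triple of nonzero multiplicity by three nonincreasing integer $N$-tuples $a,b,c$ with total sum zero. The LR rule gives
$$a_1+b_1+c_N\ge0,\qquad a_N+b_N+c_1\le0 . \tag{5.1}$$
When one of these is an equality, the three entries involved can be deleted without changing the multiplicity. For the first inequality, equality means that all the $1$'s of the LR tableau lie in its first row, which can then be removed. The second follows by duality.

We can therefore extend $(a,b,c)$ to an $su(N+2)$ triple of the same multiplicity:
$$\tilde a=(a_1,a,a_N),\qquad \tilde b=(b_1,b,b_N),\qquad \tilde c=(-a_N-b_N,\ c,\ -a_1-b_1). \tag{5.2}$$

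Among triples of nonzero multiplicity, the extended ones are characterized by the vanishing of four Dynkin labels and by equality in both parts of (5.1). These conditions pass to summands. A decomposition of the extension thus comes from a decomposition of $(a,b,c)$. Hence (5.2) preserves indecomposability.

Let $w_a,w_b,w_c$ be the sums of the Dynkin labels of the three weights. The extension changes them into $(w_a,w_b,w_a+w_b)$. Start from the $su(2)$ triple $(1),(1),(0)$, and before each step permute the weights so that $w_c$ is smallest. The first two steps give
$$(0,1,0),\ (0,1,0),\ (1,0,1)\qquad\text{and}\qquad(0,0,1,0,0),\ (0,1,0,1,0),\ (1,0,1,0,1).$$
The first of these is the $su(4)$ coupling $E_2$ of [1].

After $k$ steps the three sums are the Fibonacci numbers $F_k,F_{k+1},F_{k+2}$, with $F_0=0$ and $F_1=1$. Using section 4.1 for odd $N$, we conclude that every model of $su(N)$ has
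$$\beta(A)\ge2F_{\lfloor N/2\rfloor+1}=\exp\Omega(N). \tag{5.3}$$

### 5.2. The number of elementary couplings

Let $p=2q+1\ge3$, and let $V$ now denote the $su(p)$ representation of highest weight $p\omega_q$. Let $\kappa$ be the multiplicity of the scalar representation in
$$\mathrm{Sym}^p\mathbb C^p\otimes(V\otimes V^*)^{\otimes30}. \tag{5.4}$$
We first show that $\kappa\ge2^{p^2-7}$.

By Pieri's rule, $\omega_q\otimes\omega_{q+1}$ contains $\omega_i+\omega_{p-i}$ for $0\le i\le q$, where $\omega_0=\omega_p=0$. Couplings can be added, since $R$ is a domain. Adding those with $i=1,\dots,q$ to $p-q$ copies of the one with $i=0$ shows that $V\otimes V^*$ contains the self-dual representation $\rho=\sum_i\omega_i$. Pieri's rule also gives $\mathrm{Sym}^p\mathbb C^p\otimes\rho\supset\rho$.

So $\mathrm{Sym}^p\mathbb C^p\otimes(V\otimes V^*)^{\otimes2}$ contains a scalar. It follows that $\kappa\ge\dim\operatorname{End}_{su(p)}V^{\otimes28}$, which is at least the number of irreducible summands of $V^{\otimes28}$.

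Weyl's formula gives
$$\dim V=\prod_{i\le q<j}\Big(1+\frac p{j-i}\Big)\ge2^{(p^2-1)/4}.$$
A summand of $V^{\otimes28}$ has $28pq\le14p^2$ boxes, and it embeds in the corresponding symmetric power of $\mathbb C^p\otimes\mathbb C^p$. Its dimension is at most $\binom{15p^2}{p^2}<2^{6p^2}$. Hence $\kappa\ge2^{7(p^2-1)-6p^2}=2^{p^2-7}$.

We next turn $\kappa$ into a triple multiplicity. The $61$ factors of (5.4) correspond to rectangles with $p$ columns. Transposing all diagrams, $\kappa$ becomes the coefficient of the Schur function of a rectangle with $30p+1$ rows and $p$ columns in a product of $61$ Schur functions of rectangles with $p$ rows.

Place these $61$ rectangles corner to corner, forming a skew shape $\nu/\lambda$. For $su(N)$ with $N=62p$ we then have
$$\mathcal N_{\lambda\mu}{}^{\nu}=\kappa,\qquad \mu=p\,\omega_{30p+1},$$
and all column heights of $\lambda$ and $\nu$ are multiples of $p$.

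In any model, consider a product of elementary couplings with this grade. Each factor has a grade $\lambda'\otimes s\,\omega_{30p+1}\supset\nu'$ with $0\le s\le p$, where the column heights of $\lambda'$ and $\nu'$ are again multiples of $p$. The number of boxes is conserved modulo $N$, hence modulo $p$. This forces $s=0$ or $s=p$.

Exactly one factor therefore has $s=p$. The product of the others lies in a grade $\lambda''\otimes0\supset\lambda''$, which is determined by that factor and has dimension $1$. Each elementary coupling thus accounts for at most one dimension, and
$$e(A)\ge\kappa\ge2^{p^2-7}\qquad(N=62p). \tag{5.5}$$
Together with (5.3) and section 4.1, this proves Result 3.

## 6. Summary and conclusion

### 6.1. Listing the models considered

| model | number of elementary couplings | largest degree |
|---|---|---|
| LR tableaux or BZ triangles, $su(r+1)$ | $\exp\Theta(r^4)$ | $\exp\Theta(r^2)$ |
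| invariant model, any classical algebra | $\exp\Theta(r^3)$ | $\exp\Theta(r)$ |
| any model, any classical algebra | at least $\exp\Omega(r^2)$ | at least $\exp\Omega(r)$ |

### 6.2. Conclusion

The sequence (1.1) grows like $\exp\Theta(N^4)$. The order $N^4$ comes from the Diophantine description and is not forced by the multiplicities. The invariant model lowers it to $N^3$, and the logarithm of its degree is optimal up to a constant factor. The generating function itself can be obtained from (1.3) in fewer operations than either model has elementary couplings, once the rank is large.

These comparisons are asymptotic. The constants have not been optimized, and they give no practical advantage at the small ranks treated in [1]. One gap remains: the least number of elementary couplings over all models is only located between $\exp\Omega(r^2)$ and $\exp O(r^3)$.
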